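# GAGA for maps into higher Artin stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holstein and Porta proved that analytification commutes with forming the mapping stack $\mathbf{Map}(X,Y)$ when $Y$ is Tannakian, $\mathrm{QCoh}(Y)=\mathrm{Ind}\,\mathrm{Perf}(Y)$, and the mapping stack is geometric. For a proper scheme $X$ and a quasi-separated higher Artin stack $Y$, we replace all three hypotheses by a condition on the homotopy groups of $Y$ at its points. Over $\mathbb C$ this condition is also necessary. The proof does not use Tannaka duality.

## 1. Introduction

Let $k$ be $\mathbb C$ or a complete, non-trivially valued non-archimedean field of any characteristic. For derived stacks $X,Y$ over $k$ there is a canonical map
$$\mu:\mathbf{Map}(X,Y)^{\rm an}\longrightarrow \mathbf{AnMap}(X^{\rm an},Y^{\rm an}).$$

### Previous results

* Lurie [Lu1] proved that $\mu$ is an equivalence on $\mathbb C$-points when $X$ is a proper Deligne–Mumford stack and $Y$ is a finite type 1-stack with affine diagonal.
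* Holstein and Porta [HP, Theorem 1.1] proved that $\mu$ is an equivalence when $X$ has their universal GAGA property, $Y$ is geometric and Tannakian with $\mathrm{QCoh}(Y)=\mathrm{Ind}\,\mathrm{Perf}(Y)$, and $\mathbf{Map}(X,Y)$ is geometric. They treat $Y=\mathbf{Perf}$ separately.
* Wang [Wa] proved a non-archimedean version for proper schemes $X$ and more general test objects. He also assumes that $Y$ is Tannakian and that $\mathbf{Map}(X,Y)$ is Artin.
* Simpson [Si, Theorem 7.4] treated complex projective $X$ and *connected* higher stacks $Y$ (that is, $\pi_0Y=*$) with $\pi_1$ affine and the higher $\pi_i$ vector groups. He observed that GAGA fails for $K(\mathbb G_m,2)$ and for $BA$ with $A$ an abelian variety.
* Hall and Rydh [HR1] proved formal GAGA and algebraicity of mapping stacks for 1-stacks $Y$ with affine stabilizers.

### New results

By a *derived Artin stack* we mean a functor on animated $k$-algebras that is a filtered union of open substacks, each $n$-geometric for some $n$ and locally almost of finite presentation. It is *quasi-separated* if these opens can be chosen quasi-compact, with all iterated diagonals quasi-compact. Proper derived schemes and stacks are assumed almost of finite presentation.

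For quasi-separated $Y$ and a point $y$ with values in a field, the fppf homotopy sheaves $\pi_i(Y,y)$ are algebraic groups (Lemma 2.1). Our hypothesis is:

> **(H)** At every field-valued point, $\pi_1(Y,y)$ is affine, and $\pi_i(Y,y)$ has unipotent identity component for all $i\ge2$.

**Theorem A.** *Let $Y$ be a quasi-separated derived Artin stack satisfying* (H).

1. *Let $X$ be a proper scheme, or a proper derived scheme with bounded structure sheaf. Then $\mathbf{Map}(X,Y)$ is a derived Artin stack and $\mu$ is an equivalence.*
2. *Let $X$ be any colimit of proper derived Deligne–Mumford stacks. Then $\mathrm{Map}(X,Y)\simeq\mathrm{Map}(X^{\rm an},Y^{\rm an})$, and $\mu$ is an equivalence whenever $\mathbf{Map}(X,Y)$ is Artin.*

**Theorem B.** *For a quasi-separated derived Artin stack $Y$ over $\mathbb C$, the following are equivalent.*

1. *$Y$ satisfies* (H).
2. *$\mu$ is an equivalence for every proper scheme $X$.*
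3. *$\mathrm{Map}(X,Y)\to\mathrm{Map}(X^{\rm an},Y^{\rm an})$ is an equivalence for $X=\mathbb P^1$ and for one abelian surface $X$.*

**Theorem C.** *Let $k$ be any field and $Y$ a quasi-separated derived Artin stack over $k$ satisfying* (H).

1. *If $X$ is a proper scheme over an excellent, $I$-adically complete $k$-algebra $R$, then $\mathrm{Map}(X,Y)\simeq\lim_n\mathrm{Map}(X_{R/I^n},Y)$.*
2. *If $X\to S$ is a proper flat morphism of finite type $k$-schemes, then $\mathbf{Map}_S(X,Y\times S)$ is a derived Artin stack.*

Condition (H) holds for every quasi-separated 1-stack with affine stabilizers, even when the diagonal is not affine. It holds for $\mathbf{Perf}$ and for the Toën–Vaquié moduli of objects in a finite type dg-category [TVa]. It also holds for all of Simpson's very presentable geometric stacks, connected or not, so Theorem C(2) gives the local geometricity conjectured in [Si, Conjecture 1]. Such stacks need not be Tannakian: over $\mathbb C$, the stack $K(\mathbb Z/2,2)$ has the same quasi-coherent sheaves as a point.

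The sources in Theorem A(2) include the de Rham, Dolbeault and Betti stacks of smooth proper varieties. We do not treat every source satisfying the axioms of [HP], nor the test objects of [Wa]. We claim sharpness only over $\mathbb C$.

### Method

A finite cover of $X^{\rm an}$ by affinoids or Stein compacta gives a simplicial excellent affine scheme $P_\bullet\to X$. We show that $Y$ satisfies descent along it, by reducing to the geometric fibres of $P_\bullet\to X$. The use of formal gluing and Popescu's theorem follows [HR1, HR2]. The Postnikov argument on a fibre is Simpson's, and the passage through Stein compacta follows [HP].

## 2. Preliminaries

In §§2–5, $k$ is any field and all rings are $k$-algebras. Objects are underived unless stated otherwise.

### Finite type stacks

Over a noetherian ring, a *finite type stack of level $-1$* is an affine scheme of finite type. An étale sheaf of spaces $Y$ is a *finite type stack of level $m$* if:

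* $T\times_YT'$ has level $m-1$ for all finite type affine schemes $T,T'$ over $Y$;
* $Y$ has an *atlas*, meaning a smooth surjection $V\to Y$ with $V$ affine of finite type.

Over a noetherian scheme we impose this on affine opens. The truncation of a quasi-separated derived Artin stack is a filtered union of open finite type stacks.

A finite type stack takes uniformly truncated values, commutes with filtered colimits of rings, and is the truncation of a derived geometric stack. Smooth morphisms have the infinitesimal lifting property for affine schemes [TVe, TVa]. Artin stacks, derived or not, are fppf sheaves [To].

We use the following strengthening of (H).

> **(U)** At every field-valued point, $\pi_i(Y,y)$ is commutative with unipotent identity component for all $i\geq1$.

If $Y$ has level $m$ and satisfies (H), then the stacks $T\times_YT'$ and $\mathrm{Isom}(a,b)$ have level $m-1$ and satisfy (U), because their $\pi_i$ is $\pi_{i+1}(Y)$ for $i\ge1$.

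**Lemma 2.1.** *Let $Y$ be a finite type stack over a field $K$, and let $y\in Y(K)$. The fppf image $\mathcal G_y$ of $y$ is a reduced locally closed substack of $Y$. For $i\ge1$, $\pi_i(Y,y)$ is a group scheme of finite type.*

*Proof.* Replace $Y$ by the reduced closure of $y$. Choose atlases $V\to Y$ and $W\to V\times_Y\operatorname{Spec}K$. Then $V$ is reduced and $W\to V$ is dominant. By generic flatness, $W$ is faithfully flat over a nonempty open $V'\subset V$. The image of $V'$ is an open substack containing $y$, and $y$ covers it in the fppf topology. It is therefore $\mathcal G_y$.

Apply this to the group stack $H=\Omega^i_yY$. The kernel $H_1$ of $H\to G:=\pi_i(Y,y)$ is locally closed in $H$. For an atlas $V\to H$, the relation $V\times_GV$ is the preimage of $H_1$ under $(v,w)\mapsto v^{-1}w$, so it is locally closed in $V\times V$. It is smooth over $V\times H_1$, hence flat over $V$. By Artin's theorem on flat equivalence relations, $G$ is a quasi-separated group algebraic space of finite type over $K$. Hence it is a scheme. ∎

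### Deformation theory

A derived Artin stack $Y$ is nilcomplete, preserves fibre products of animated rings along two $\pi_0$-surjections, and has a cotangent complex $\mathbb L_Y$ [Lu2, TVe]. If $T\to T'$ is a square-zero extension by $N$, the extensions of $g:T\to Y$ to $T'$ are the null-homotopies of a functorial obstruction $g^*\mathbb L_Y\to N[1]$. Comparing fibres gives:

> **(D)** Let $(P_i\to P_i',N_i)$ be a diagram of square-zero extensions over $(T\to T',N)$. Suppose $R\mathrm{Hom}(g^*\mathbb L_Y,N)\simeq\lim_iR\mathrm{Hom}(g^*\mathbb L_Y|_{P_i},N_i)$ for all $g\in Y(T)$. Then
> $$Y(T')\simeq Y(T)\times_{\lim Y(P_i)}\lim Y(P_i').$$

### Commutative algebra

We use the following theorems.

* (Popescu [St, 07GC].) A regular map of noetherian rings is a filtered colimit of smooth maps.
* (Gabber, Kurano–Shimomoto [KS].) Adic completions of excellent rings are excellent.
* (André [An].) A flat local map of noetherian local rings with excellent source and geometrically regular closed fibre is regular.
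* (Gabber [Ga].) If $(D,J)$ is a henselian pair and $T$ is proper over $D$, then restriction to $T_{D/J}$ preserves the cohomology of torsion étale sheaves.
* Whether $(D,J)$ is henselian depends only on the non-unital ring $J$. If it is henselian, $D/J$-points of smooth affine $D$-schemes lift to $D$ [St, 09XI, 07M7].

## 3. Resolutions

**Definition 3.1.** Let $X$ be a separated excellent noetherian scheme. A *resolution* of $X$ is an augmented simplicial scheme $\pi:P_\bullet\to X$, with excellent affine terms and flat face maps, such that:

* **(R)** Each $P_j\to X$ is regular.
* **(C)** $R\Gamma(X,M)\simeq R\Gamma(P_\bullet,\pi^*M)$ for every quasi-coherent $M$.
* **(S)** For such $M$, every cartesian quasi-coherent submodule of $\pi^*M$ is the pullback of a submodule of $M$.
* **(E)** $R\Gamma(X,F)\simeq R\Gamma(P_\bullet,\pi^*F)$ for every étale sheaf $F$ of $\mathbb Z/\ell$-modules and every prime $\ell\ne\operatorname{char}k$.

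It is *effective* if every cartesian coherent module on $P_\bullet$ is the pullback of a coherent module on $X$.

Applying (C) to residue fields shows that $P_0\to X$ is surjective. Also, (R), (C) and effectivity imply (S). Indeed, they make $\pi^*$ an equivalence on coherent modules, and every $M$ is a union of coherent submodules.

The Čech nerve of an affine étale cover is an effective resolution. We write $Y(P_\bullet)=\lim_jY(P_j)$, and use the same terminology for cosimplicial rings.

**Lemma 3.2.** *Let $P_\bullet\to X$ be a resolution and $u:T\to X$ a morphism with $T$ affine. Then $P_{\bullet,T}\to T$ satisfies* (C), (S) *and* (E). *If $u$ is essentially of finite type, it is a resolution.*

*Proof.* The morphism $u$ is affine. For (C) and (S), apply the corresponding property to $u_*M$. The submodule produced by (S) is stable under $\mathcal O_T$ by faithful flatness. For (E), apply (E) to $Ru_*F$. Its formation commutes with $\pi^*$ by Popescu's theorem and smooth base change. Finally, essentially finite type base change preserves excellence and (R). ∎

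**Lemma 3.3.** *Let $A\to B^\bullet$ be a resolution and $I\subset A$ an ideal. The $I$-adic completion $\hat A\to\hat B^\bullet$ is a resolution. It is effective if $B^\bullet$ is.*

*Proof.* The completed rings are excellent, and the augmentation and faces remain flat. Every maximal ideal of $\hat B^j$ contains $I$, and the fibres over $V(I)$ are unchanged. André's theorem therefore gives (R). Gabber's theorem reduces (E) to the same statement for $A/I$.

It suffices to check (C) and (S) for finite $\hat A$-modules $M$. The augmented complex $M\to M\otimes\hat B^\bullet$ is the limit of the exact complexes $M/I^n\to M/I^n\otimes_A B^\bullet$. The transition maps are surjective, so the limit is exact.

Let $N\subset M\otimes\hat B^\bullet$ be cartesian. Its image modulo $I^n$ is $N_n\otimes B^\bullet$ for some $N_n\subset M/I^n$. The maps $N_{n+1}\to N_n$ are onto by faithful flatness. Put $N'=\lim N_n\subset M$. Then $N$ and $N'\otimes\hat B^\bullet$ have the same image modulo every $I^n$, so they agree by Krull's intersection theorem.

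For effectivity, descend a coherent module modulo each $I^n$ and take the limit. ∎

## 4. The descent theorem

**Theorem 4.1.** *Let $P_\bullet\to X$ be a resolution and $Y$ a finite type stack over $X$. Then $Y(X)\to Y(P_\bullet)$ is an equivalence in each of the following cases:*

1. *$Y$ satisfies* (U);
2. *$Y$ satisfies* (H) *and the resolution is effective.*

Let $\mathsf T_m$ denote case 1 for all resolutions and all stacks of level $m$. Statement $\mathsf T_{-1}$ follows from (C) on affine opens of $X$.

### Descent over a field

**Lemma 4.2.** *Let $K$ be algebraically closed. Let $Q_\bullet$ be a simplicial affine $K$-scheme with flat faces, satisfying* (C), (S) *and* (E), *and let $q\in Q_0(K)$. Let $Y$ be a finite type stack over $K$, let $f\in Y(Q_\bullet)$, and put $y=f(q)$. Then $f$ factors through $\mathcal G_y$. If $Y$ satisfies* (U), *then $f$ is equivalent to the constant map $y$.*

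*Proof.* Write $\mathcal G_y=Y_1\setminus Y_2$ with $Y_1,Y_2$ closed substacks. By (S), the ideal of $f^{-1}(Y_i)$ is zero or the unit ideal. Evaluating at $q$ shows that $f$ factors through $\mathcal G_y$.

Assume (U). Each $\pi_i=\pi_i(Y,y)$ has a finite filtration whose quotients are among $\mathbb G_a$, $\mathbb Z/\ell$, and, in characteristic $p$, $\alpha_p$ and $\mathbb Z/p$. None of these has higher fppf cohomology on $Q_\bullet$. For the first two this is (C) and (E). For the last two it follows from (C) and the surjectivity of $x^p$ and $x^p-x$ on $K$. Hence $H^i(Q_\bullet,\pi_i)=0$ for all $i\ge1$.

Put $F_0=\mathcal G_y$, and let $F_i$ be the fibre of $F_{i-1}\to\tau_{\le i}F_{i-1}=K(\pi_i,i)$. By the vanishing, $f$ lifts successively to every $F_i$. Since $Y$ is truncated, $F_i=\operatorname{Spec}K$ for large $i$. ∎

### Algebraization and gluing

**Lemma 4.3.** *Let $B$ be excellent and $I$-adically complete, and let $Y$ be a finite type stack over $B$. Suppose $Y$ satisfies descent for all effective resolutions of excellent $B$-algebras. Then $Y(B)\simeq\lim Y(B/I^n)$.*

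*Proof.* For an étale $B/I$-algebra $C_0$, let $\hat C$ be the completion of an étale $B$-algebra lifting it. This is functorial in $C_0$. Put
$$F(C_0)=Y(\hat C),\qquad F'(C_0)=\lim_nY(\hat C/I^n).$$
The functor $F'$ is an étale sheaf. So is $F$: a cover of $C_0$ lifts to an étale cover of $\hat C$, whose completed Čech nerve is an effective resolution by Lemma 3.3.

It remains to show that $F\to F'$ is an equivalence after sheafification. We prove this for every finite type stack, by induction on the level. The affine case is clear. The inductive hypothesis for Isom stacks shows that the sheafified map is a monomorphism. Let $(y_n)\in F'(C_0)$. After an étale cover, $y_1$ lifts to an atlas $V$. By smoothness the whole system lifts to $\lim V(\hat C/I^n)=V(\hat C)$. So the map is locally surjective. ∎

**Lemma 4.4.** *Assume $\mathsf T_{m-1}$. Let $A$ be excellent and let $Y$ be a stack of level $m$ over $A$ satisfying* (H).

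1. *Let $W$ be a smooth stack of level $m-1$ satisfying* (U) *over an excellent ring $C$. For any henselian pair $(D,J)$ over $C$, every point of $W(D/J)$ lifts to $W(D)$.*
2. *Let $D=D_1\times_{D_0}D_2$ be a fibre product of $A$-algebras with $D_1\to D_0$ surjective. Then $Y(D)\simeq Y(D_1)\times_{Y(D_0)}Y(D_2)$.*
3. *Let $B$ be an excellent $A$-algebra, $t\in B$, and $\hat B$ the $t$-adic completion. Then*
$$Y(B)\simeq Y(\hat B)\times_{Y(\hat B[1/t])}Y(B[1/t]).$$

*Proof.* (1) Replacing $C$ by a finitely generated $C$-subalgebra of $D$, we may assume that the point comes from $C/I$, where $I=J\cap C$. By smoothness it lifts compatibly to all $C/I^n$. By $\mathsf T_{m-1}$ and Lemma 4.3 it lifts to the completion $\hat C$. By Popescu's theorem this lift comes from a smooth $C$-algebra $E$ with a map $E\to\hat C$. The composite $E\to\hat C\to D/J$ lifts to $E\to D$, which gives the required point.

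(2) We induct on the level, the affine case being clear. Any two points of $Y(D)$ are defined over a finite type $A$-algebra. Applying the inductive hypothesis to their Isom stack shows that the map in question is a monomorphism. The same holds after any flat base change of $D$.

Fix a point $(y_1,y_2,\phi)$ of the target. Whether it lies in the image is an étale-local question on $D$, compatible with filtered colimits. We may therefore assume that $D$ is strictly henselian local.

Let $J=\ker(D_1\to D_0)=\ker(D\to D_2)$. If $J=D$, then $D_0=D_2=0$ and there is nothing to prove. Otherwise $D_2$ is strictly henselian and $(D,J)$ is a henselian pair. Hence $(D_1,J)$ is a henselian pair too.

Lift $y_2$ to an atlas $V$. Through $\phi$, this lift gives a $D_0$-point of $W=V\times_{Y,y_1}\operatorname{Spec}D_1$. The stack $W$ is defined over a finite type $A$-algebra, where it is smooth, has level $m-1$, and satisfies (U). By (1) the point lifts to $D_1$. Thus $(y_1,y_2,\phi)$ lifts to $V(D_1)\times_{V(D_0)}V(D_2)=V(D)$.

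(3) By Popescu's theorem, $B\to\hat B\times B[1/t]$ is a filtered colimit of smooth covers. Since $Y$ is truncated and commutes with filtered colimits, it satisfies descent for every base change of this map. It therefore suffices to prove that the square is cartesian after tensoring the four rings over $B$ with an algebra $C$ over $B[1/t]$ or over $\hat B$. The first case is trivial.

In the second case, $C\to C':=C\otimes_B\hat B$ has a retraction. The element $t$ acts invertibly on its kernel, because $\hat B$ is flat over $B$ and $t$ acts invertibly on the cone of $B\to\hat B$. Hence $C'=C'[1/t]\times_{C[1/t]}C$. Consider
$$\begin{array}{ccccc}Y(C)&\to&Y(C')&\to&Y(C)\\ \downarrow&&\downarrow&&\downarrow\\ Y(C[1/t])&\to&Y(C'[1/t])&\to&Y(C[1/t]).\end{array}$$
The right square is cartesian by (2), and the horizontal composites are identities. So the left square is cartesian. ∎

### A fibrewise criterion

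**Proposition 4.5.** *Assume $\mathsf T_{m-1}$. Let $P_\bullet\to X$ be a resolution and $Y$ a stack of level $m$ over $X$ satisfying* (H). *Then $Y(X)\to Y(P_\bullet)$ is a monomorphism. A point $f$ lies in its image provided that, for every $x\in X$, there is a field $K\supset\kappa(x)$ such that $f_K\in Y(P_{\bullet,K})$ comes from $Y(K)$.*

*Proof.* Both assertions are Zariski-local, so let $X=\operatorname{Spec}A$. For a finite type $A$-algebra $C$, statement $\mathsf T_{m-1}$ applied to Isom stacks shows that $Y(C)\to Y(P_{\bullet,C})$ is a monomorphism. Both sides commute with filtered colimits in $C$, since $Y$ is truncated. So the map is a monomorphism for every $A$-algebra $C$.

Say that $f$ *descends over $C$* if $f_C$ lies in the image. This property is fppf-local. If it holds over a filtered colimit, it holds at some stage. By (D) and (C), it lifts along nilpotent thickenings.

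By hypothesis, $f$ descends over a nonzero finitely generated $\kappa(x)$-algebra. By fppf-locality it descends over each $\kappa(x)$.

It now suffices to show that $f$ descends over every local ring $C$ essentially of finite type over $A$. We induct on $d=\dim C$. The case $d=0$ follows from the preceding remarks.

Let $d>0$, and choose $t$ in the maximal ideal with $\dim C/t<d$. All local rings of $C[1/t]$ and $C/t^n$ have dimension less than $d$. So $f$ descends over $C[1/t]$, and it descends to points $g_n\in Y(C/t^n)$. These are compatible by the monomorphism property. After replacing $C$ by a local essentially étale extension, we may lift $g_1$ to an atlas. By smoothness the system $(g_n)$ lifts to that atlas, so it comes from a point $\hat g\in Y(\hat C)$. Here hats denote $t$-adic completion.

Write $P_{\bullet,C}=\operatorname{Spec}B^\bullet$. Then $\hat g$ and $f$ have the same image in $\lim_nY(B^\bullet/t^n)$. By $\mathsf T_{m-1}$ and Lemma 4.3 applied to Isom stacks, each map
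$$Y(\hat B^j)\to\lim_nY(B^j/t^n)$$
is a monomorphism. Hence $\hat g$ and $f$ agree in $Y(\hat B^\bullet)$.

Finally, apply Lemma 4.4(3) to $C$ and to every $B^j$. The fibre of $Y(C)\to Y(B^\bullet)$ over $f$ is then $Z_1\times_{Z_0}Z_2$, where $Z_1,Z_2,Z_0$ are the fibres over $f$ of
$$Y(\hat C)\to Y(\hat B^\bullet),\qquad Y(C[1/t])\to Y(B^\bullet[1/t]),\qquad Y(\hat C[1/t])\to Y(\hat B^\bullet[1/t]).$$
We have shown that $Z_1$ and $Z_2$ are nonempty. By Lemmas 3.2 and 3.3, $\hat B^\bullet[1/t]$ is a resolution of $\hat C[1/t]$. So the third map is a monomorphism and $Z_0$ is contractible. The fibre product is therefore nonempty. ∎

### Proof of Theorem 4.1

For each $x\in X$, choose an algebraically closed field $K\supset\kappa(x)$ over which $P_{0,K}$ has a rational point. By Lemma 3.2, Lemma 4.2 applies to $Q_\bullet=P_{\bullet,K}$. Together with Proposition 4.5, this shows that $\mathsf T_{m-1}$ implies $\mathsf T_m$. Case 1 follows.

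For case 2, let $f\in Y(P_\bullet)$. By Proposition 4.5 it suffices to show that each $f_K$ is constant. By Lemma 4.2 it factors through some $\mathcal G_y\subset Y_K$. Choose a closed embedding $\pi_1(Y,y)\hookrightarrow\mathrm{GL}_r$, and let $\mathcal E$ be the associated vector bundle on $\mathcal G_y$. We claim that $f_K^*\mathcal E$ is trivial.

The morphism $\iota:\mathcal G_y\to Y_K\to Y$ is quasi-affine, so $\iota^*\iota_*\mathcal E\to\mathcal E$ is surjective.

Every quasi-coherent sheaf $\mathcal M$ on $Y$ is a filtered union of coherent subsheaves, by the argument of [LMB, 15.4]. Namely, for an atlas $v$ we have $\mathcal M\subset v_*v^*\mathcal M$. For coherent $N\subset v^*\mathcal M$, the sheaf $\mathcal M\cap v_*N$ is coherent, because its pullback lies in $N$. These subsheaves exhaust $\mathcal M$, because $v_*$ commutes with filtered colimits.

So $\mathcal E$ is a quotient of $\iota^*\mathcal F$ for some coherent $\mathcal F$ on $Y$. By effectivity, $f^*\mathcal F=\pi^*M$ for some coherent $M$ on $X$. Thus $f_K^*\mathcal E$ is a quotient of the trivial bundle $\pi^*M_K$. By (S) it is trivial, as claimed.

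Consequently $f_K$ lifts to the frame bundle of $\mathcal E$. This is a finite type stack with trivial $\pi_1$ and the same higher homotopy groups as $\mathcal G_y$, so it satisfies (U). By Lemma 4.2 the lift is constant. ∎

**Corollary 4.6.** *Let $Y$ be a quasi-separated derived Artin stack satisfying* (H). *Let $P_\bullet\to X$ be an augmented simplicial derived scheme, termwise flat over $X$, whose truncation is an effective resolution. Then $\mathrm{Map}(X,Y)\simeq\lim\mathrm{Map}(P_\bullet,Y)$.*

*Proof.* By quasi-compactness of $X$ and $P_0$, we may assume that $t_0Y$ is a finite type stack. Theorem 4.1 gives the statement for $t_0X$. By flatness, the Postnikov tower of $P_\bullet$ is pulled back from that of $X$. So (D) and (C) give the statement at each stage of the tower. Nilcompleteness gives it for $X$. ∎

## 5. Formal GAGA and algebraicity

*Proof of Theorem C(1).* We may assume that $Y$ is a finite type stack. Let $U_\bullet$ be the Čech nerve of a finite affine open cover of $X$. Let $P_j$ be the spectrum of the $I$-adic completion of $\mathcal O(U_j)$.

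Then $P_\bullet\to X$ is an effective resolution. Excellence gives (R). Grothendieck's comparison and existence theorems give (C) and effectivity. Gabber's theorem reduces (E) to Zariski descent on $X_{R/I}$.

Theorem 4.1 and Lemma 4.3 now give
$$Y(X)\simeq\lim_jY(P_j)\simeq\lim_j\lim_nY((U_j)_{R/I^n})\simeq\lim_nY(X_{R/I^n}).\qquad∎$$

*Proof of Theorem C(2) and of the algebraicity in Theorem A(1).* We may take $S$ affine; for Theorem A(1), take $S=\operatorname{Spec}k$. Since $X$ is proper, an open substack of $Y$ defines an open substack of the mapping stack $M$. So we may assume that $t_0Y$ is a finite type stack.

By Lurie's representability theorem [Lu2, Theorem 7.1.6] (see also [Pr]), $M$ is geometric and locally almost of finite presentation if:

* (a) it is a nilcomplete, infinitesimally cohesive étale sheaf;
* (b) it is uniformly truncated on discrete rings, and commutes with filtered colimits of $n$-truncated rings for each $n$;
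* (c) it has a cotangent complex;
* (d) $M(B)\simeq\lim M(B/\mathfrak m^n)$ for every discrete complete noetherian local ring $(B,\mathfrak m)$ over $S$.

Properties (a) and (b) are inherited from $Y$, using a finite affine cover of $X$ and the finite Tor-amplitude of $X\to S$. For (c), pullback along any base change $p$ of $X\to S$ has a left adjoint $p_+$, compatible with further base change [SAG, §6.4.5]. The cotangent complex over $S$ at a point $g$ is $p_+g^*\mathbb L_Y$.

If $X$ is a flat scheme over $S$, then (d) is Theorem C(1). For bounded derived $X$ over $k$, start from $t_0X$ and apply (D) along the finite Postnikov tower. We need
$$R\mathrm{Hom}(g^*\mathbb L_Y,N)\simeq\lim_n R\mathrm{Hom}(g^*\mathbb L_Y,N/\mathfrak m^nN),\qquad N=\pi_j\mathcal O_X\otimes_kB.$$
The right side is the derived completion of the left side. By properness the left side has finitely generated cohomology, so it is already complete. ∎

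## 6. Proof of Theorem A

### Analytic input

A *test space* is a derived affinoid or derived Stein space $V$. Write $\mathcal O(V)$ for its animated ring of functions. For a derived stack $F$, let $F^\sharp$ be the hypersheafification of $V\mapsto F(\mathcal O(V))$. This operation preserves finite limits. By [HP, §3.2], it preserves colimits and agrees with analytification on Artin stacks.

Put $M=\mathbf{Map}(X,Y)$. Evaluation gives a map
$$M^\sharp\to\mathbf{AnMap}(X^{\rm an},Y^{\rm an}),\tag{1}$$
which is $\mu$ when $M$ is Artin. We show that (1) is an equivalence for every $X$ in Theorem A.

A *piece* of a separated derived analytic space is an affinoid open in the non-archimedean case, and a semianalytic Stein compact subset in the complex case. In the latter case, functions and coherent sheaves are germs along the compact set. Pieces are stable under products and pairwise intersections. Over $\mathbb C$, every point has a neighbourhood basis of pieces, and every compact subset of a Stein space lies in a piece [Be, §1].

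We use the following known facts. Here $L$ is a piece, $R=\pi_0\mathcal O(L)$, and $T$ is a proper $k$-scheme.

* **(A1)** The ring $R$ is excellent (Kiehl; Frisch and Bingener, see [Be, §1]). Its maximal ideals correspond to the classical points of $L$, with the same completed local rings. Coherent sheaves on $L$ are acyclic and correspond to finite $R$-modules. They and their cohomology satisfy descent for finite covers by pieces, and for étale covers in the non-archimedean case.
* **(A2)** Analytification identifies the coherent sheaves on $T_R$ and on $T^{\rm an}\times t_0L$, together with their cohomology ([Kö]; [Hak, Ch. VIII], [Bi]).
* **(A3)** A constructible $\mathbb Z/\ell$-sheaf on $T_R$ has the same cohomology as its analytification on $T^{\rm an}\times t_0L$. Over $\mathbb C$ this is the comparison theorem of [Be]. In the non-archimedean case, combine [Hu, Theorem 3.7.2] with the affinoid comparison theorem ([Hu, Corollary 3.2.3], [Han]).
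* **(A4)** Let $U'\to U$ be a map of derived affine schemes almost of finite presentation. Let $W\to U^{\rm an}$ be a map of derived analytic spaces, and put $W'=W\times_{U^{\rm an}}U'^{\rm an}$. Then $\mathcal O_{W'}$ is flat over $\mathcal O_W\otimes_{\mathcal O(U)}\mathcal O(U')$.

For (A4), factor $U'\to U$ as a closed immersion followed by $U\times\mathbb A^n\to U$. The projection is handled by smoothness. For the closed immersion, analytification is flat and analytic base change is computed by tensor product [Po, PY].

### Descent along covers by pieces

Let $X$ be a proper derived scheme and $L$ a piece. Choose a finite cover of $X^{\rm an}\times L$ by pieces, each lying over an affine open of $X$. In the non-archimedean case we also allow étale covers by finitely many affinoids. Let $N_\bullet$ be the Čech nerve.

**Lemma 6.1.** *We have $\mathrm{Map}(X\otimes\mathcal O(L),Y)\simeq\lim_jY(\mathcal O(N_j))$.*

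*Proof.* Put $P_\bullet=\operatorname{Spec}\mathcal O(N_\bullet)$. By (A1) and (A4), it is flat over $X\otimes\mathcal O(L)$. By Corollary 4.6 it suffices to show that its truncation is an effective resolution.

At closed points, the augmentation and face maps induce finite étale maps of completed local rings. By excellence and faithful flatness of completion, they are regular. Facts (A1) and (A2) give (C) and effectivity. Fact (A3), applied to $t_0X$ over $L$ and to the point over each $N_j$, reduces (E) for constructible sheaves to descent on the analytic side. General sheaves are filtered colimits of constructible ones. ∎

**Lemma 6.2.** *For a separated derived analytic space $Z$,*
$$\mathrm{Map}(Z,Y^{\rm an})\simeq\lim_{N\subset Z}Y(\mathcal O(N)),$$
*where $N$ runs over the pieces of $Z$.*

*Proof.* By Lemma 6.1 with $X$ a point, $N\mapsto Y(\mathcal O(N))$ is a sheaf. The topology is the étale topology on affinoids, or the topology of finite covers on complex pieces.

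This sheaf is hypercomplete. If $Y$ is geometric, it is the limit of the truncated sheaves $Y(\tau_{\le n}\mathcal O(-))$. In general it is a union of hypercomplete subsheaves. In the non-archimedean case we conclude that $Y^{\rm an}(N)=Y(\mathcal O(N))$, which proves the lemma.

Over $\mathbb C$, send an open $W\subset Z$ to the sieve of pieces contained in $W$. This preserves finite intersections, and by compactness it preserves covers. Hence
$$\tilde Y(W)=\lim_{N\subset W}Y(\mathcal O(N))$$
is a hypersheaf on $Z$. For Stein opens $W',W$ and a piece $N$ with $W'\subset N\subset W$, there are restriction maps
$$Y(\mathcal O(W))\to\tilde Y(W)\to Y(\mathcal O(W'))\to\tilde Y(W').\tag{2}$$
They show that $Y(\mathcal O(-))\to\tilde Y$ is an equivalence on stalks. So $\tilde Y=Y^\sharp|_Z=Y^{\rm an}|_Z$. ∎

### Proper derived schemes

Let $V$ be a test space. Every piece of $X^{\rm an}\times V$ lies in $X^{\rm an}\times L$ for some piece $L\subset V$, and these $L$ form a filtered poset. By the sheaf property, the limit of $Y(\mathcal O(N))$ over pieces $N\subset X^{\rm an}\times L$ is the Čech limit in Lemma 6.1. Lemma 6.2 therefore gives
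$$\lim_{L\subset V}\mathrm{Map}(X\otimes\mathcal O(L),Y)\ \xrightarrow{\ \sim\ }\ \mathrm{Map}(X^{\rm an}\times V,Y^{\rm an}).\tag{3}$$
In the non-archimedean case the left side is simply $M(\mathcal O(V))$.

The map in (3) is induced by (1), over $\mathbb C$ by restriction to the relatively compact Stein opens of $V$. So it is defined, and natural in $X$, for all the sources in Theorem A.

### Deligne–Mumford stacks and colimits

**Lemma 6.3.** *Let $\operatorname{Spec}B\to\operatorname{Spec}A$ be a finite surjection of derived affine schemes almost of finite presentation, with derived Čech nerve $\operatorname{Spec}B^\bullet$. Then $Y(D)\simeq\lim Y(D\otimes_AB^\bullet)$ for every animated $A$-algebra $D$.*

*Proof.* Call an $A$-algebra $C$ *good* if the assertion holds for all $C$-algebras $D$. Every $B$-algebra is good, since the nerve splits over it. Goodness is fppf-local.

Since $Y$ preserves fibre products along two $\pi_0$-surjections, such fibre products of good algebras are good. In particular, square-zero extensions of good algebras are good. By nilcompleteness, it suffices to show that $\pi_0A$ is good.

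After a finite flat cover $A'$ of $\pi_0A$, a finite set of generators of $\pi_0(B\otimes_AA')$ satisfies split monic equations. Setting each generator equal to one of the corresponding roots gives finitely many $B$-algebras of the form $A'/I_s$. These are good, so $A'/\bigcap I_s$ is good. By surjectivity $\bigcap I_s$ is nilpotent, so $A'$ is good. ∎

Let $X$ be a proper derived Deligne–Mumford stack. There is a finite surjection $X_0\to X$ from a scheme [LMB, 16.6]. Its derived Čech nerve $X_\bullet$ consists of proper derived schemes. By Lemma 6.3, the left side of (3) satisfies descent along $X_\bullet\to X$.

So does the right side. It suffices to check this over a test space $W$ mapping to $U^{\rm an}$, where $U\to X$ is an affine étale chart. Put $U_j=U\times_XX_j$. The preimages $L_j$ of pieces $L\subset W$ are cofinal among the pieces of $W\times_{U^{\rm an}}U_j^{\rm an}$. The map
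$$\mathcal O(L)\otimes_{\mathcal O(U)}\mathcal O(U_j)\to\mathcal O(L_j)$$
is an isomorphism on $\pi_0$ by finiteness and is flat by (A4), so it is an equivalence. Lemmas 6.2 and 6.3 now give the required descent. Hence (3) holds for $X$.

Both sides of (3) turn colimits in $X$ into limits, so (3) holds for every $X$ in Theorem A(2). Taking $V$ to be a point gives $\mathrm{Map}(X,Y)\simeq\mathrm{Map}(X^{\rm an},Y^{\rm an})$.

Finally, (3) shows that (1) is an equivalence. This is immediate in the non-archimedean case. Over $\mathbb C$, use the stalk argument (2) with $M$ in place of $Y$. Together with §5, this proves Theorem A. ∎

## 7. Proof of Theorem B

Theorem A gives (1)⇒(2), and evaluating at a point gives (2)⇒(3). Assume (3).

### Reductions

It suffices to check (H) at $\mathbb C$-points. Indeed, a finite type open of $t_0Y$ is defined over a countable subfield $k_0\subset\mathbb C$. Any field-valued point of it comes from a finitely generated extension of $k_0$, and such an extension embeds in $\mathbb C$ over $k_0$.

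Property (3) passes to loop stacks, because analytification preserves finite limits. It also passes to $\mathcal G_y$, because a map from a variety factors through $\mathcal G_y$ exactly when all its $\mathbb C$-points do.

So (3) holds for the component $F$ of the base point in $\Omega^j_y(t_0Y)$, for every $j\ge0$. Here "component" means the fppf image of the base point, so $\pi_iF=\pi_{i+j}(Y,y)$ for $i\ge1$. We show that every such $F$ has affine $\pi_1$, and then that $\pi_2F$ contains no nontrivial torus. This gives (H).

The groups $\pi_iF$ are smooth, and analytic local rings are strictly henselian. Hence the homotopy sheaves of $F^{\rm an}$ are the groups $(\pi_iF)^{\rm an}$.

### The group $G=\pi_1F$ is affine

Suppose not. Then $G^\circ$ has a nonzero abelian variety quotient $A$. By Rosenlicht's theorem, the connected centre $Z$ of $G^\circ$ surjects onto $A$. So the image of $\pi_1(Z(\mathbb C))$ in $\Lambda=\pi_1(A(\mathbb C))$ has finite index. An element of $\ker(\exp_Z)$ with nonzero image $\lambda\in\Lambda$ defines a holomorphic homomorphism $\mathbb C^\times\to G^\circ(\mathbb C)$.

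Push out $\mathcal O(1)$ along this homomorphism to get an analytic $G^\circ$-torsor on $\mathbb P^1$. The induced $A$-torsor has topological class $\pm\lambda\in H^2(\mathbb P^1(\mathbb C),\Lambda)=\Lambda$, so it has infinite order.

The induced $G$-torsor lifts to a map into $F^{\rm an}$, because the obstructions lie in cohomological degrees at least $3$. By (3) this $G$-torsor is algebraic. So is its reduction to $G^\circ$, which is a section of a finite étale cover. Hence the $A$-torsor is algebraic.

But $H^1_{\text{ét}}(\mathbb P^1,A)$ injects into the torsion group $H^1(\mathbb C(t),A)$, since rational sections of a proper torsor over a smooth curve extend. This is a contradiction.

Applying this for all $j$ shows that every $\pi_iF$ is affine.

### The group $\pi_2F$ contains no nontrivial torus

Suppose it does. Being commutative and affine over $\mathbb C$, it then has $\mathbb G_m$ as a direct factor. Let $\tilde F$ be the fibre of $F\to BG$. It satisfies (3), because $F$ does and, by Theorem A, so does $BG$.

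Let $X$ be the given abelian surface. Choose $a\in H^2(X^{\rm an},\mathcal O)\cong\mathbb C$ outside the rational span of the image of $H^2(X^{\rm an},2\pi i\mathbb Z)$. Then $\exp(a)\in H^2(X^{\rm an},\mathcal O^\times)$ has infinite order. It defines a map $X^{\rm an}\to K(\pi_2F,2)^{\rm an}$.

Since $X^{\rm an}$ has real dimension $4$, the only obstruction to lifting this map to $\tilde F^{\rm an}$ lies in $H^4(X^{\rm an},(\pi_3F)^{\rm an})$. The exponential sequence gives $H^4(X^{\rm an},((\pi_3F)^\circ)^{\rm an})=0$. So the obstruction group injects into $H^4(X^{\rm an},\Phi)$, where $\Phi$ is the finite component group of $\pi_3F$.

Let $n=|\Phi|$. Pullback by multiplication by $n$ on $X$ kills $H^4(X^{\rm an},\Phi)$ and replaces $a$ by $n^2a$. Hence $\exp(n^2a)$ lifts to a map $X^{\rm an}\to\tilde F^{\rm an}$.

By (3) this map is algebraic. So $\exp(n^2a)$ comes from $H^2_{\text{ét}}(X,\mathbb G_m)$, which is torsion because $X$ is regular. This contradicts the choice of $a$. ∎
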